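\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\f}{\mathcal F}
\newcommand{\s}{\mathcal F_{sh}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\HFK}{\mathit{HFK}^-}
\newcommand{\CFA}{\mathit{CFA}^-}
\newcommand{\ov}{\overline}

\begin{document}
\title{Ribbon knots, satellites, and fusion numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hom, Kang and Park computed the fusion number of the $(p,1)$-cable of a knot of fusion number one. We compute the fusion numbers of satellites whose companions have arbitrarily large fusion number. Let $J$ be a connected sum of torus knots and let $K=J\#\ov J$. We show that the fusion number $\f(K)$ is additive over the summands of $J$, and that $K_{p,q}\#\ov T_{p,q}$ has fusion number $p\f(K)+p-1$ for all but finitely many $q>p$ prime to $p$. This can exceed both the knot Floer bound and the strong homotopy fusion number by arbitrarily large factors. We also extend the theorem of Hom, Kang and Park to all unknotted patterns whose winding and wrapping numbers agree, and to the companions $T_{a,b}\#\ov T_{a,b}$. The proofs use pseudo-reflection representations of ribbon disk groups and deformations of bordered Floer invariants.
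\end{abstract}
\maketitle

\section{Introduction}

A ribbon disk in $B^4$ is built from $n+1$ minima and $n$ bands. The least such $n$ for a ribbon knot $K$ is its \emph{fusion number} $\f(K)$. The least number of 2-handles in a handle decomposition of the exterior of a ribbon disk for $K$ is its \emph{strong homotopy fusion number} $\s(K)\le\f(K)$. Hom, Kang and Park \cite[Theorem 1.1]{HKP} proved that if $\f(K)=1$, then $\s(K_{p,1})=1$ and $\f(K_{p,1})=p$, and likewise for iterated cables.

In this article we allow other patterns and companions of larger fusion number. Write $O$ for the unknot, $\ov J$ for the reversed mirror image of $J$, and $P(K)$ for the untwisted satellite with pattern $P$. We call $P$ \emph{coherent} if its winding number $w$ is positive and equals its wrapping number. Closed braids are coherent, and so are composites of coherent patterns. If $P$ is coherent and both $K$ and $P(O)$ are ribbon, taking parallel copies of bands gives
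\begin{equation}\label{eq:upper}
\f(P(K))\le \f(P(O))+w\f(K).
\end{equation}

\begin{theorem}\label{thm:main}
Equality holds in \eqref{eq:upper} in each of the following cases.
\begin{enumerate}
\item[(a)] $P$ is any coherent pattern with $P(O)=O$, and $\f(K)=1$.
\item[(b)] $P$ is any coherent pattern with $P(O)=O$, and $K=T\#\ov T$ for a nontrivial torus knot $T$.
\item[(c)] $K=J\#\ov J$, where $J=T_{a_1,b_1}\#\cdots\#T_{a_n,b_n}$ with $2\le a_j<|b_j|$, and $P(K)=K_{p,q}\#\ov T_{p,q}$, where $2\le p<q$ are coprime and $q\nmid\prod_j a_jb_j$.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, $\s(P(K))=1$. In case \textup{(c)}, $\s(P(K))\le n+1$, and
\[
\f(K)=\sum_{j=1}^n(a_j-1),\qquad \f(K_{p,q}\#\ov T_{p,q})=p\f(K)+p-1.
\]
\end{theorem}

Case (a) contains \cite[Theorem 1.1]{HKP}, including iterated cables. In case (b) the companion $T_{a,b}\#\ov T_{a,b}$, with $a<b$, has fusion number $a-1$ \cite[Section 1.7]{JMZ}, which is arbitrary. The knots in case (c) are the ribbon counterparts of $K_{p,1}$ for other values of $q$.

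The lower bounds for $\f$ discussed in \cite{HKP} cannot prove case (c). They are the torsion order $\Ord$ of knot Floer homology \cite{JMZ} and the bounds from cyclic branched covers, and the latter also bound $\s$. If $K$ is a sum of $n$ square knots, then $L=K_{p,q}\#\ov T_{p,q}$ satisfies
\[
\Ord(L)=p,\qquad \s(L)\le n+1,\qquad \f(L)=pn+p-1
\]
(see Remark~\ref{rem:square}). We use instead a bound that is both additive under connected sum and multiplicative under these cablings. A \emph{pseudo-reflection} is an invertible linear map $A$ such that $A-I$ has rank one.

\begin{proposition}\label{prop:rep}
In case \textup{(c)}, the group of every ribbon disk for $K_{p,q}\#\ov T_{p,q}$ has a complex representation of dimension $p\bigl(1+\sum_j(a_j-1)\bigr)$, with no nonzero fixed vector, in which meridians act as pseudo-reflections.
\end{proposition}

Cases (a) and (b) come from knot Floer homology.

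\begin{proposition}\label{prop:floer}
Let $P$ be any pattern, with winding number $w\ge0$.
\begin{enumerate}
\item If $K$ is a nontrivial ribbon knot and $m=w\max\{1,\Ord(K)-1\}$, then $\Ord(P(K))\ge m$. Moreover, every ribbon concordance from $P(O)$ to $P(K)$ has at least $m$ minima.
\item If $2\le a<b$, then $\Ord\bigl(P(T_{a,b}\#\ov T_{a,b})\bigr)\ge w(a-1)$.
\end{enumerate}
\end{proposition}

We do not claim that equality always holds in \eqref{eq:upper}, and we do not determine $\f(K_{p,1})$ for general $K$. Proposition~\ref{prop:rep} uses the knotting of $T_{p,q}$, so it says nothing about the following case.

\begin{question}
If $K$ is a sum of $n\ge2$ square knots, is $\f(K_{p,1})=pn$?
\end{question}

We close by describing earlier work. Hom, Lidman and Park \cite[Proposition 1.3]{HLP} proved $\Ord(K_{p,q})\ge\max\{p(\Ord(K)-1)+1,\,p\}$ for nontrivial $K$. Chen, Zemke and Zhou \cite[Theorems 1.4 and 1.5]{CZZ} proved the first inequality of Proposition~\ref{prop:floer}(1) for L-space patterns, with additional nonnegative terms. Proposition~\ref{prop:floer} lacks those terms but applies to every pattern, and part (2) removes the loss of one from $\Ord(K)$.

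Pseudo-reflection representations are a known way to bound meridional rank; see \cite{CH} for braid satellites. Livingston \cite{Liv} bounded numbers of critical points using metacyclic covers. Our analysis of ribbon disks builds on Casson and Gordon \cite{CG}. It is close in spirit to work of Miyazaki \cite{Miy} and of Agol and Ren \cite{AR} on sums and cables of fibered knots, and of Meier and Zupan \cite{MZ} on $T_{a,b}\#\ov T_{a,b}$. We prove what we need about these disks directly.

\subsection*{Organization}
Everything is smooth. Section~\ref{sec:upper} gives the upper bounds. Section~\ref{sec:floer} proves Proposition~\ref{prop:floer} and cases (a) and (b). Section~\ref{sec:sums} proves Proposition~\ref{prop:rep} and case (c).

\section{The strong homotopy fusion number of satellites}\label{sec:upper}

The following extends \cite[Proposition 2.1]{HKP}.

\begin{proposition}\label{prop:upper}
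Let $K$ be ribbon and let $P$ have wrapping number $\omega$. There is a ribbon concordance from $P(O)$ to $P(K)$ with $\omega\f(K)$ minima. If $P(O)$ is ribbon, then
\[
\f(P(K))\le\f(P(O))+\omega\f(K),\qquad \s(P(K))\le\s(P(O))+\f(K).
\]
If moreover $K=T\#\ov T$ for a torus knot $T$, then $\s(P(K))\le\s(P(O))+1$.
\end{proposition}

\begin{proof}
Let $C$ be a ribbon concordance from $O$ to $K$ with $n$ minima. We may assume that $C$ is a product near an arc $\gamma$ joining its two ends. Extend the Seifert framing over $C$, as a product near $\gamma$, and let $P(C)$ be the copy of $P\times I$ in a thin tubular neighborhood of $C$. Isotope $P$ so that it consists of $\omega$ parallel strands outside a short cylinder, and place this cylinder along $\gamma$. Then $P(C)$ is a product near $\gamma$ and consists of $\omega$ parallel copies of $C$ elsewhere. It is therefore ribbon, with $\omega n$ minima and $\omega n$ saddles.

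The exterior $E_C$ is obtained from $E_O\times I$ by attaching $n$ 1-handles and $n$ 2-handles \cite[Section 6.2]{GS}. The exterior of $P(C)$ is the union of $E_C$ with the product of the pattern exterior and $I$. So it is obtained from $E_{P(O)}\times I$ by attaching the same handles. Take $n=\f(K)$ and cap off with a ribbon disk for $P(O)$ to get both inequalities.

For the last assertion, recall that a torus knot meets each solid torus of a genus one Heegaard splitting in a trivial arc. Hence $E_T$ is obtained from a collar of a meridional annulus $A\subset\partial E_T$ by attaching one 1-handle and one 2-handle. The standard ribbon disk $D$ for $T\#\ov T$ has exterior $E_T\times I$, and $A\times I$ is the boundary circle bundle of its tubular neighborhood. Thus, for the concordance $C$ obtained by puncturing $D$ at a minimum, $E_C$ is obtained from $E_O\times I$ by attaching one 1-handle and one 2-handle. Now argue as before.
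\end{proof}

\section{The fusion number of satellites}\label{sec:floer}

Let $\F=\Z/2$. For a finitely generated $\F[U]$-module whose torsion is killed by a power of $U$, let $\Ord$ be the least exponent of such a power. Put $\Ord(K)=\Ord\HFK(K)$. Juh\'asz, Miller and Zemke \cite[Corollary 1.8 and Theorem 1.12]{JMZ} proved that $\Ord(K)\le\f(K)$, and that a ribbon concordance from $K_0$ to $K_1$ with $k$ minima gives
\begin{equation}\label{eq:jmz}
U^k\HFK(K_0)\cong U^k\HFK(K_1).
\end{equation}

We use bordered Floer homology \cite{LOT}. The nonzero products of Reeb elements in the torus algebra are
\[
\rho_1\rho_2=\rho_{12},\qquad\rho_2\rho_3=\rho_{23},\qquad\rho_1\rho_{23}=\rho_{12}\rho_3=\rho_{123}.
\]
Let $N_K$ be the type D structure of the $0$-framed exterior of $K$. By \cite[Theorems 11.26 and A.11]{LOT}, its summand $\iota_0N_K$ is the hat version of the reduced knot Floer complex. An arrow of length $r$ from $x$ to $y$ in a horizontally, respectively vertically, simplified basis contributes
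\[
x\xrightarrow{\rho_3}\lambda_1\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}\lambda_r\xrightarrow{\rho_2}y,
\qquad\text{respectively}\qquad
x\xrightarrow{\rho_1}\kappa_1\xleftarrow{\rho_{23}}\cdots\xleftarrow{\rho_{23}}\kappa_r\xleftarrow{\rho_{123}}y.
\]
There is also an unstable chain joining the two generators that have no vertical, respectively no horizontal, arrow. It is a single $\rho_{12}$ arrow if $\tau(K)=0$, and has the form $\xrightarrow{\rho_1}\ \xleftarrow{\rho_{23}}\cdots\xleftarrow{\rho_3}$ if $\tau(K)>0$. A doubly pointed admissible bordered diagram for $P$ gives a module $\CFA(P)$, and $\HFK(P(K))\cong H_*(\CFA(P)\boxtimes N_K)$ \cite[Theorem 11.19]{LOT}.

We will allow arrows to have coefficients in $\F[U]$. If $N$ is a bounded type D structure of this kind, with coefficient maps $D_\emptyset,D_1,\dots,D_{123}$, define a differential on $\iota_0N\otimes\F(U)$ by
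\[
d_N=D_\emptyset+\sum_{i\ge0}U^{w(i+1)}D_2D_{23}^iD_3 .
\]

\begin{lemma}\label{lem:local}
For a suitable orientation of $P$, we have $H_*(\CFA(P)\boxtimes N)\otimes\F(U)\cong H_*(d_N)$.
\end{lemma}

\begin{proof}
Let $z$ be the boundary basepoint and $z'$ the other one. A domain $B$ from $x$ to $y$ that avoids $z$ is weighted by $U^{n_{z'}(B)}$. Let $\nu(B)$ be its multiplicity along the boundary arc $\rho_3$. Any two generators are joined by a domain, since the solid torus has one $\mathrm{Spin}^c$ structure. The periodic domains are the multiples of a meridian disk, which has $\nu=1$ and $n_{z'}=\pm w$. Orient $P$ so that the sign is positive. Then $n_{z'}(B)-w\nu(B)=f(x)-f(y)$ for some function $f$ on generators.

Rescale each generator $x$ by $U^{-f(x)}$. This identifies $(\CFA(P)\boxtimes N)\otimes\F(U)$ with $\widehat{\mathit{CFA}}\boxtimes N'$ over $\F(U)$. Here $\widehat{\mathit{CFA}}$ is obtained by setting $U=1$, and $N'$ is obtained by multiplying the $\rho_3$, $\rho_{23}$ and $\rho_{123}$ arrows of $N$ by $U^w$. The latter is a type D structure because this scaling is an automorphism of the algebra.

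The module $\widehat{\mathit{CFA}}$ is the invariant of the bordered solid torus. It is homotopy equivalent to the module with one generator $x_0$ and operations $m(x_0,\rho_3,\rho_{23},\dots,\rho_{23},\rho_2)=x_0$ \cite[Section 11.4]{LOT}. As $N'$ is bounded, we may pair with this module instead, which gives $d_N$.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $N$ be a bounded type D structure over $\F$. Suppose that adding arrows with coefficient $U^m$ produces a bounded type D structure $\widetilde N$ with $\dim H_*(d_{\widetilde N})>\dim H_*(d_N)$. Then $H_*(\CFA(P)\boxtimes N)$ has a summand $\F[U]/U^k$ with $k\ge m$.
\end{lemma}

\begin{proof}
Pairing $\CFA(P)$ with $N$ and $\widetilde N$ gives differentials $\partial\equiv\widetilde\partial\pmod{U^m}$ on the same free $\F[U]$-module. By Lemma~\ref{lem:local}, $\operatorname{rank}\widetilde\partial<\operatorname{rank}\partial$.

Over $\F[[U]]$, choose bases of source and target in which $\partial$ is diagonal, with nonzero entries $U^{k_1},\dots,U^{k_t}$. The $U$-primary torsion of $H_*(\partial)$ is $\bigoplus_i\F[U]/U^{k_i}$. If every $k_i<m$, the corresponding $t\times t$ block of $\widetilde\partial$ is $\operatorname{diag}(U^{k_i})(I+UZ)$ for some matrix $Z$. This block has rank $t$, a contradiction.
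\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:floer}]
We may assume that $w>0$.

(1) Since $K$ is slice, its knot Floer complex splits as $\F[U,V]\oplus A$ \cite[Theorem 1]{Hom}. Choosing simplified bases within $A$ gives $N_K=N_O\oplus N$. The structure $N$ is bounded: a directed path cannot leave a vertical chain, and $D_3$ vanishes on the image of $D_2$. Thus
\[
\HFK(P(K))\cong\HFK(P(O))\oplus W,\qquad W=H_*(\CFA(P)\boxtimes N).
\]
Here $W$ is torsion, since both knot Floer groups have rank one. By \eqref{eq:jmz}, a ribbon concordance from $P(O)$ to $P(K)$ with $k$ minima forces $U^kW=0$. So it suffices to show that $\Ord W\ge m$.

Suppose that $r=\Ord(K)\ge2$, and take a horizontal chain of length $r$ from $x$ to $y$. Add an arrow $\lambda_1\to y$ labeled $U^{w(r-1)}\rho_2$. The structure equation still holds, because $\rho_3\rho_2=0$ and $D_3y=0$. The new structure is bounded, and
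\[
d_{\widetilde N}x=(U^{wr}+U^w\cdot U^{w(r-1)})\,y=0 .
\]
Nothing else changes, so the homology grows. Lemma~\ref{lem:jump} gives $\Ord W\ge w(r-1)$.

Suppose that $\Ord(K)=1$. By \cite[Proposition 3.6]{HKP}, $A$ is a sum of unit boxes
\[
\partial x_1=Ux_2+Vx_3,\qquad\partial x_2=Vx_4,\qquad\partial x_3=Ux_4 .
\]
Fix one box, and let $\kappa,\kappa'$ be the generators of the vertical chains of $x_1\to x_3$ and $x_2\to x_4$. Define
\[
e(x_1)=x_2,\qquad e(x_3)=x_4,\qquad e(\kappa)=\kappa',
\]
with $e=0$ on all other generators. Then $e^2=0$. If $\delta$ is the structure map, then $e\delta$ and $\delta e$ both send $x_1\mapsto\rho_1\kappa'$ and $x_3\mapsto\rho_{123}\kappa'$, and both vanish on all other generators. So $\delta+U^we$ is a bounded type D structure. It has $d_{\widetilde N}x_1=d_{\widetilde N}x_3=0$, and Lemma~\ref{lem:jump} gives $\Ord W\ge w$.

(2) By (1) we may assume that $r=a-1\ge2$. Put $T=T_{a,b}$. Then $P(T\#\ov T)=P'(T)$, where $P'$ is the composite of $P$ with the pattern for connected sum with $\ov T$. The pattern $P'$ also has winding number $w$.

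The complex of $T$ is a staircase \cite{OS}, and $N_T$ is bounded. The staircase has a horizontal arrow $x\to y$ of length $\Ord(T)=r$ \cite[Section 1.7]{JMZ}. Its end steps have length one, so $y$ is the target of a vertical arrow. Thus $\delta y=\rho_{123}\kappa'$ for some $\kappa'$, while $\delta x=\rho_3\lambda_1+\rho_1\kappa$ for some $\kappa$ in a different vertical chain. Define
\[
e(x)=y,\qquad e(\kappa)=\rho_{23}\kappa',
\]
with $e=0$ on all other generators. Then $e^2=0$ and $e\delta x=\rho_{123}\kappa'=\delta ex$. No arrow enters $x$. The other arrow entering $\kappa$ is labeled $\rho_{23}$ or $\rho_{123}$, and any arrow leaving $\kappa'$ is labeled $\rho_{23}$. Hence all other terms of $e\delta+\delta e$ vanish.

So $\delta+U^{wr}e$ is a bounded type D structure. Its differential $d_{\widetilde N}$ kills $x$ and agrees with $d_{N_T}$ on the other generators. Apply Lemma~\ref{lem:jump} to $P'$.
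\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases \textup{(a)} and \textup{(b)}]
Proposition~\ref{prop:floer} gives $\f(P(K))\ge\Ord(P(K))\ge w\f(K)$. Proposition~\ref{prop:upper} gives the reverse inequality, and also $\s(P(K))\le1$. Finally, $\s$ vanishes only for the unknot, by Gabai's theorem \cite{Gab}.
\end{proof}

\begin{remark}\label{rem:square}
A sum $K$ of square knots has $\Ord(K)=1$, since the torsion order of a connected sum is the maximum over the summands. So for the $(p,q)$-cable, $W$ is a sum of copies of the module contributed by one unit box. Apply Proposition~\ref{prop:upper} and \eqref{eq:jmz} to a single square knot to see that $U^p$ kills this module. As $\Ord(T_{p,q})\le p-1$, we get $\Ord(K_{p,q}\#\ov T_{p,q})=p$.
\end{remark}

\section{The fusion number of cables of connected sums}\label{sec:sums}

Let $k$ be a fibered knot. Its $0$-surgery $M$ fibers with closed fiber $F$ and monodromy $\psi$. The \emph{degree} of a loop is its class in $H_1(M)=\Z$. A \emph{handlebody quotient} of $k$ is a group
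\[
G=\pi_1(M)/R,\qquad R=\ker(\pi_1F\to\pi_1H),
\]
where $H$ is a handlebody bounded by $F$ over which $\psi$ extends. Then $[G,G]=\pi_1H$ is free, and the cover of $F$ determined by $R$ is planar. We say that a curve \emph{dies} if it is trivial in $G$.

We use three published results.
\begin{enumerate}
\item[(I)] The group of any ribbon disk for $k$, as a quotient of $\pi_1(M)$, is a handlebody quotient \cite[Theorem 5.1 and its proof]{CG}.
\item[(II)] Suppose that a product of powers of Dehn twists about disjoint, pairwise nonisotopic essential curves in $F$ extends over $H$. Then it is the restriction of a product of powers of twists about disjoint disks and annuli in $H$, whose boundary circles are isotopic to the given curves \cite[Theorem 2]{McC}.
\item[(III)] The subgroup defining a regular planar cover of an orientable surface of finite type is normally generated by powers of disjoint simple loops \cite{Mas}. We apply this to orbifolds by deleting their cone points.
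\end{enumerate}
In (II), a twist about an annulus restricts to opposite twists about its two boundary circles, and either both circles die or neither does. So the exponents of the curves that do not die sum to zero.

We also need three elementary observations.

\emph{Splitting.} Let a separating torus in $M$, transverse to the fibers, meet $F$ in curves parallel to $\gamma$. Suppose that filling its two sides along $\gamma$ gives the $0$-surgeries on fibered knots $k_1$ and $k_2$, with fibers the capped-off pieces of $F$. If $\gamma$ dies, these curves bound disks that cut $H$ into handlebodies, and the extension of $\psi$ can be chosen to permute the disks. By van Kampen's theorem,
\begin{equation}\label{eq:split}
G=G_1*_{\Z}G_2,
\end{equation}
where $G_i$ is a handlebody quotient of $k_i$, and $\Z$ is generated by a curve on the torus dual to $\gamma$.

\emph{Twisting.} Our manifolds $M$ are unions of Seifert fibered pieces whose Seifert fibers are transverse to $F$. So a power $\psi^e$ is a product of twists about the curves in which $F$ meets the tori between the pieces. Let such a torus have basis $m,\gamma$, with $\gamma\subset F$ and $m$ of degree $d>0$. Suppose that the Seifert fibers on its two sides are proportional to $m+u\gamma$ and $m+u'\gamma$. Then $F$ meets the torus in $d$ curves, all with the same exponent
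\begin{equation}\label{eq:twist}
\pm e(u-u')/d .
\end{equation}

\emph{Finite subgroups.} Suppose that $h\in G$ is central and has degree $d>0$. Then $G/\langle h\rangle$ contains the free group $[G,G]$ with quotient $\Z/d$. So its finite subgroups embed in $\Z/d$, and it acts on a tree with finite stabilizers. By \cite[Section I.6.5]{Ser}, two elements of finite order whose product has finite order fix a common vertex. They therefore generate a finite cyclic group.

Now let $k$ be a connected sum of $r$ nontrivial torus knots. Then $M$ is the union of $\Pi\times S^1$, where $\Pi$ is a sphere with $r$ holes, and the $r$ torus knot exteriors. The $S^1$ factor is the meridian $\mu$. The fiber $F$ is the union of $\Pi$ and the fibers $\Sigma_j$ of the summands, glued along the curves $c_j=\partial\Sigma_j$.

For a summand of type $(a,b)$, where $2\le a<b$ and the chirality is arbitrary, we write the group as $\langle x,y\mid x^a=y^b\rangle$. The Seifert fiber is $h=x^a=y^b=\mu^{ab}c_j^{\pm1}$, and $\mu=x^\alpha y^\beta$ with $\alpha b+\beta a=1$.

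\begin{lemma}\label{lem:inj}
If $k$ has a handlebody quotient $G$, then $r\ge2$, and each $\pi_1\Sigma_j$ injects into $G$.
\end{lemma}

\begin{proof}
If $r=1$, then $G/\langle h\rangle$ is generated by $x^\alpha$ and $y^\beta$. These elements and their product $\mu$ have finite order. So $G/\langle h\rangle$ is finite, although it contains a nontrivial free group. Hence $r\ge2$, and by \eqref{eq:split} no $c_j$ dies.

The surface $\Sigma_j$ is a regular cover of a disk with two cone points, of orders $a$ and $b$. The kernel of $\pi_1\Sigma_j\to G$ defines a regular planar cover of this orbifold. Every simple loop in a pair of pants is trivial or peripheral. So if the kernel were nontrivial, (III) would show that a power of $c_j$ dies. Since $[G,G]$ is free, $c_j$ itself would die.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $r=2$ and that $G$ is a handlebody quotient of $k$. Then the two summands have the same type $(a,b)$. Moreover, $G$ has a representation on $\C^a$ in which $\mu$ is a pseudo-reflection and $h$ is a transcendental scalar.
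\end{lemma}

\begin{proof}
The kernel of $H_1(F)\to H_1(H)$ is a $\psi$-invariant Lagrangian. So the product of the two Alexander polynomials has the form $f(t)f(t^{-1})$. Both polynomials are products of distinct cyclotomic polynomials, so they are equal, and the types agree.

The curves $c_1$ and $c_2$ are parallel and do not die. By (II) the twisting about them vanishes. Thus $M$ is Seifert fibered over a sphere with cone points of orders $a,b,a,b$, and $h$ is central. By (III), $G/\langle h\rangle$ is the quotient of the orbifold group by a power of a simple loop $\gamma$ that separates the cone points into two pairs. By the observation on finite subgroups, each side of $\gamma$ has finite cyclic image, which embeds in $\Z/ab$.

If each side had orders $a$ and $b$, then $\gamma$ would generate both images, and $G/\langle h\rangle$ would be finite. So the sides have orders $a,a$ and $b,b$. Their images have coprime orders, so $\gamma$ is trivial in $G/\langle h\rangle$. Hence $G/\langle h\rangle=\Z/a*\Z/b$. In terms of the generators $x,y$ of the first summand, this gives
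\[
G=\langle x,y'\mid x^a=(y')^b\rangle,\qquad y=g\,y'g^{-1},
\]
for some word $g=g(x,y')$.

Fix a transcendental number $c$ with $|c|=1$. The numbers $\xi^\alpha$ with $\xi^a=c$ are $a$ equally spaced points on the unit circle. The numbers $\sigma^{-\beta}$ with $\sigma^b=c$ are $b$ equally spaced points. Since $b>a$, we can select $a$ points of the second set that strictly interlace the first. By \cite[Section 3 and Corollary 4.7]{BH}, there are unitary matrices $A$ and $B$ whose spectra are the first set and the selected points, with $A-B$ of rank one.

Let $X$ act by $\xi$ on the $\xi^\alpha$-eigenline of $A$, and let $Y$ act by $\sigma$ on the $\sigma^{-\beta}$-eigenline of $B$. Then $X^a=Y^b=cI$, and $X^\alpha Y^\beta=AB^{-1}$ is a pseudo-reflection.

The conjugacy class of $Y$ in $U(a)$ is a closed manifold. Its self-map
\[
Y'\longmapsto g(X,Y')\,Y'\,g(X,Y')^{-1}
\]
is homotopic to the identity, by moving $X$ to $I$, so it is surjective. Choose $Y'$ mapping to $Y$. Then $x\mapsto X$, $y'\mapsto Y'$ is the required representation.
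\end{proof}

\begin{lemma}\label{lem:sum}
Let $G$ be a handlebody quotient of $k$, whose summands have types $(a_j,b_j)$ with $a_j<b_j$. For every transcendental $s\in\C$, the group $G$ has a representation $V_s$ of dimension $1+\frac12\sum_{j=1}^r(a_j-1)$, with no nonzero fixed vector, in which $\mu$ acts as $\operatorname{diag}(s,1,\dots,1)$.
\end{lemma}

\begin{proof}
We induct on $r$. For $r=2$, take the representation of Lemma~\ref{lem:two}. It has no nonzero fixed vector, since $c\ne1$. The determinant $s_0$ of $\mu$ satisfies $s_0^{ab}=c^a$, so it is transcendental. Apply a field automorphism of $\C$ carrying $s_0$ to $s$.

Let $r\ge3$. The curves $c_j$ are pairwise nonisotopic, do not die, and have nonzero exponents \eqref{eq:twist}. By (II), there are disjoint incompressible annuli in $H$, each with nonisotopic boundary circles, whose boundaries include a copy of every $c_j$.

Some essential disk in $H$ misses these annuli. Indeed, take an essential disk meeting them minimally. If the intersection is nonempty, it consists of arcs spanning the annuli. An outermost arc in the disk then gives a boundary compression of one annulus. The result is a disk disjoint from all the annuli, and it is essential because the two boundary circles of that annulus are not isotopic.

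By Lemma~\ref{lem:inj}, the boundary $\gamma$ of this disk is isotopic to a nonperipheral curve in $\Pi$. Apply \eqref{eq:split} to $\gamma\times S^1$. We get $G=G_1*_{\langle\mu\rangle}G_2$, where $G_1$ and $G_2$ are handlebody quotients of complementary subsums of $k$.

By induction, $G_i$ has a representation $\ell\oplus W_i$, where $\mu$ acts by $s$ on the line $\ell$ and trivially on $W_i$. Put $V_s=\ell\oplus W_1\oplus W_2$, with $G_1$ acting trivially on $W_2$ and $G_2$ acting trivially on $W_1$. The two actions agree on $\mu$, there is no nonzero fixed vector, and the dimension is as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
The knot $L=K_{p,q}\#\ov T_{p,q}$ is fibered, so by (I) the disk group $G$ is a handlebody quotient. The $0$-surgery on $L$ is the union of $E_K$, the cable space, and the exterior of $\ov T_{p,q}$. The Seifert fibrations of the last two pieces match. Let $m$ and $\lambda$ be the meridian and longitude of $K$, so that $m$ has degree $p$.

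We first show that $\lambda$ dies. The exterior $E_K$ is the union of a composing space, with Seifert fiber $m$, and $2n$ torus knot exteriors. The Seifert fiber of the cable space is $qm+p\lambda$. By \eqref{eq:twist}, $\psi^e$ twists about the $p$ curves of $F\cap\partial E_K$ with a common exponent $\pm e/q$. Its other exponents have the form $\pm e/(pa_jb_j)$.

If $\lambda$ did not die, none of these $p$ curves would die. The exponents of the curves that do not die sum to zero, so
\[
\frac pq=\frac{t}{p\prod_ja_jb_j}
\]
for some integer $t$. As $p$ and $q$ are coprime, this gives $q\mid\prod_ja_jb_j$, contrary to hypothesis.

Hence \eqref{eq:split} gives $G=G_K*_{m=y}Q$. Here $G_K$ is a handlebody quotient of $K$, and $Q$ is a handlebody quotient of $T_{p,q}\#\ov T_{p,q}$. The element $y\in Q$ is the axis of the cabling pattern, that is, the exceptional fiber of $T_{p,q}$ with $y^q=h$.

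Let $Q$ act on $\C^p$ as in Lemma~\ref{lem:two}. Since $y^q$ is a transcendental scalar, $y$ is diagonalizable with transcendental eigenvalues $s_1,\dots,s_p$. Let $G_K$ act on
\[
V=V_{s_1}\oplus\cdots\oplus V_{s_p}
\]
by Lemma~\ref{lem:sum}. Each $a_j$ occurs twice among the summands of $K$, so $\dim V=p\bigl(1+\sum_j(a_j-1)\bigr)$.

Identify the image of $m-I$ in $V$ with $\C^p$ so that $m$ corresponds to $y$. Let $Q$ act on this subspace as above, and trivially on the fixed space of $m$. The actions of $m$ and $y$ agree, so we obtain a representation of $G$. It has no nonzero fixed vector, since $G_K$ has none. A meridian of $L$ lies in $Q$, and therefore acts as a pseudo-reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case \textup{(c)}]
The group of a ribbon disk with $t$ bands is generated by $t+1$ meridians. The common fixed space of $t+1$ pseudo-reflections has codimension at most $t+1$. Put $S=\sum_j(a_j-1)$. Propositions~\ref{prop:rep} and~\ref{prop:upper} give
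\[
p(S+1)-1\le\f(P(K))\le\f(P(O))+p\f(K).
\]
Now $\f(T_{a,b}\#\ov T_{a,b})=\min\{a,|b|\}-1$, and $\f$ is subadditive under connected sum. So $\f(P(O))=p-1$ and $\f(K)\le S$. Thus the right side is at most $p(S+1)-1$, and equality holds throughout. In particular, $\f(K)=S$.

Finally, the last assertion of Proposition~\ref{prop:upper}, applied to the core pattern, gives $\s(P(O))\le1$. Add the summands $T_{a_j,b_j}\#\ov T_{a_j,b_j}$ to the companion one at a time, regarding those already present as part of the pattern. The same assertion then gives $\s(P(K))\le n+1$.
\end{proof}

\end{document}
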